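\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gon}{gon}

\title{There are no Prym-exceptional curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every Prym curve has Prym-canonical Clifford dimension $(0,0)$, answering a question of Lelli-Chiesa and Miseri. Their classification of Prym curves of Prym-canonical Clifford index $0,1,2$ thus extends to all values: the index equals $c$ exactly when the Prym-canonical bundle is $(c-1)$-very ample but not $c$-very ample. For an arbitrary nontrivial line bundle of degree zero, the corresponding formula holds up to an error of one, and this error occurs for every torsion order greater than two.
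\end{abstract}
\maketitle

\section{Introduction}
The Clifford index of a curve almost determines its gonality. By a theorem of Coppens and Martens \cite{cm}, the difference $\gon(C)-\Cliff(C)$ is $2$ or $3$. The second value occurs for the \emph{exceptional} curves of \cite{elms}, those whose Clifford index is not computed by a pencil. Smooth plane curves of degree at least $5$ are the basic examples.

Lelli-Chiesa and Miseri \cite{lm} recently developed a parallel theory for Prym curves. These are pairs $(C,\eta)$, where $C$ is a smooth complex projective curve of genus $g\ge 2$ and $\eta\in\Pic^0(C)$ has order $2$. A line bundle $L$ \emph{contributes} if $L$ and $L\otimes\eta$ are both effective and both special. The \emph{Prym-canonical Clifford index} $\Cliff_\eta(C)$ is the least value of
\[
\Cliff_\eta(L)=\deg L-h^0(L)-h^0(L\otimes\eta)+1
\]
over the contributing line bundles. The \emph{Prym-canonical Clifford dimension} $\dim\Cliff_\eta(C)$ is the lexicographically least pair $(\dim|L|,\dim|L\otimes\eta|)$ over the contributing $L$ of degree at most $g-1$ which attain this value.

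The classification theorems \cite[Thms 1.1--1.3]{lm} state that the index is $0$ exactly when $\omega_C\otimes\eta$ has base points, $1$ exactly when $\omega_C\otimes\eta$ is base point free but not very ample, and $2$ exactly when $\omega_C\otimes\eta$ embeds $C$ with a trisecant line. The main work in their proofs is to show that the Clifford dimension is $(0,0)$, by an analysis of linear series on curves of low gonality. The dimension is also $(0,0)$ for hyperelliptic, general and bielliptic Prym curves \cite[Thms 1.4, 1.5, 4.6]{lm}, and it is never $(1,1)$ or $(0,s)$ with $s>0$ \cite[Props 3.1, 3.5]{lm}. Lelli-Chiesa and Miseri ask whether there exist \emph{Prym-exceptional} curves, that is, Prym curves of Clifford dimension different from $(0,0)$.

We show that there are none, and obtain the classification for every value of the index. Let $C_e$ be the $e$-th symmetric product of $C$, and set
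\[
e(\eta):=\min\{e\ge 1\ |\ \eta\simeq\O_C(B-A)\text{ for some }A,B\in C_e\}.
\]
Recall that a line bundle is $k$-very ample if every effective divisor of degree $k+1$ imposes independent conditions on its sections. For $k=-1$ the condition is empty.

\begin{theorem}\label{main}
Every Prym curve $(C,\eta)$ of genus $g\ge2$ satisfies
\[
\Cliff_\eta(C)=e(\eta)-1\qquad\text{and}\qquad\dim\Cliff_\eta(C)=(0,0).
\]
In particular, for every $c\ge0$, one has $\Cliff_\eta(C)=c$ if and only if $\omega_C\otimes\eta$ is $(c-1)$-very ample but not $c$-very ample.
\end{theorem}

The stratification of the moduli space $\mathcal R_g$ by the Prym-canonical Clifford index is therefore the one given by the secant loci $V^{e-1}_e(\omega_C\otimes\eta)$, which are studied in \cite{cdgk,flc}. For instance, in genus $2i+1$ the index fails to be maximal precisely on the Farkas--Ludwig divisor $\{\eta\in C_i-C_i\}$ of \cite{fl}. It also follows that the invariant Clifford index of an \'etale double cover is always computed by a pencil (Corollary \ref{cover}).

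Theorem \ref{main} comes from a stronger statement, which concerns all contributing line bundles, whether or not they compute the index.

\begin{theorem}\label{common}
Let $(C,\eta)$ be a Prym curve and let $L$ be a contributing line bundle, with $\dim|L|=r$ and $\dim|L\otimes\eta|=s$. Then there is an effective divisor $D$ of degree $r+s$ such that $L(-D)$ and $L\otimes\eta(-D)$ are both effective.
\end{theorem}

The definitions of $\Cliff_\eta(C)$ and $e(\eta)$ make sense for any nontrivial $\eta\in\Pic^0(C)$. In this generality we prove an analogue of the Coppens--Martens theorem, and we show that $2$ is the only torsion order for which Theorem \ref{main} holds.

\begin{theorem}\label{level}
For every curve $C$ of genus $g\ge2$ and every nontrivial $\eta\in\Pic^0(C)$, one has
\[
e(\eta)-2\le\Cliff_\eta(C)\le e(\eta)-1.
\]
For each $\ell\ge3$, the lower bound is attained by a pair $(C,\eta)$ with $\eta$ of order exactly $\ell$.
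\end{theorem}

The divisors in Theorem \ref{common} form the intersection of two subvarieties of complementary dimension in $C_{r+s}$; see \cite{ung} for such intersections on general curves. The intersection number is an alternating sum, which can vanish. Following the strategy used in \cite{elms} for exceptional curves of small Clifford dimension, we compare this enumerative formula with a bound of Castelnuovo type. We show that a counterexample of minimal degree $d$ satisfies
\[
g-1\le\frac{(d-1)^2}{2(r+s-1)},
\]
and that this makes the intersection number positive. The genus bound comes from estimating the ranks of certain vector bundles on $|L|\times|L\otimes\eta|$. For this we use Le Potier's vanishing theorem, as in Ein's proof \cite{ein} of the Evans--Griffith theorem \cite{eg} on projective space. Rank estimates of Evans--Griffith type were used to obtain numerical inequalities in a different setting in \cite{pp}.

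\subsection{Structure of the paper}
Section \ref{prelim} collects the standard results that we use. In Section \ref{first} we introduce common divisors, describe minimal counterexamples and prove a numerical existence criterion. Section \ref{bound} contains the genus bound. Theorems \ref{main} and \ref{common} are proved in Section \ref{class}, and Theorem \ref{level} in Section \ref{higher}.

\section{Preliminaries}\label{prelim}
Throughout, $C$ is a smooth connected complex projective curve of genus $g\ge2$, and $\eta\in\Pic^0(C)$ is nontrivial. We write $\Pic(C)$ additively and denote the canonical class by $K$. We assume $2\eta=0$ only where we say so.

For a line bundle $X$ and an effective divisor $D$, we put
\[
\rk_X(D):=h^0(X)-h^0(X-D).
\]
The divisor $D$ \emph{imposes independent conditions on $X$} if $\rk_X(D)=\deg D$, or equivalently if $h^1(X-D)=h^1(X)$. It then does so on $X+F$ for every effective divisor $F$ disjoint from $D$. Since $h^1(K+\eta)=0$ and $h^1(K+\eta-D)=h^0(D-\eta)$, we have
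\begin{equation}\label{va}
K+\eta\text{ is $k$-very ample}\iff e(\eta)\ge k+2.
\end{equation}
The difference map $C_e\times C_e\to\Pic^0(C)$ is onto for $2e\ge g$ \cite[Ch.~V, Ex.~D]{acgh}, so $e(\eta)\le\lceil g/2\rceil\le g-1$. If $\eta=B-A$ with $A,B\in C_{e(\eta)}$, it follows that $A$ contributes, and
\begin{equation}\label{upper}
\Cliff_\eta(C)\le e(\eta)-h^0(A)-h^0(B)+1\le e(\eta)-1.
\end{equation}

On $C_n$, let $x$ be the class of the divisor $p+C_{n-1}$, which is ample \cite[p.~310]{acgh}, and let $\theta$ be the pullback of the theta class. Poincar\'e's formula gives $x^{n-k}\theta^k=k!\binom gk$ for $0\le k\le n$.

\begin{lemma}[{\cite[Ch.~VIII, Lem.~3.2]{acgh}}]\label{sub}
Let $|L|$ be a $g^r_d$, and let $r\le n\le d$. The locus $\Gamma_n(L)=\{D\in C_n\ |\ h^0(L-D)>0\}$ has dimension $r$ and, with its determinantal scheme structure, class
\[
\sum_{k=0}^{n-r}\binom{d-g-r}{k}\frac{x^k\theta^{n-r-k}}{(n-r-k)!}.
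\]
\end{lemma}

\begin{theorem}[{Le Potier, \cite[Thm 7.3.5]{laz}}]\label{lp}
If $\mathcal E$ is an ample vector bundle on a smooth complex projective variety $P$, then $H^i(P,\omega_P\otimes\mathcal E)=0$ for $i\ge\rk\mathcal E$.
\end{theorem}

We write $(a)_k=a(a+1)\cdots(a+k-1)$ and $a^{\underline k}=a(a-1)\cdots(a-k+1)$. The Pfaff--Saalsch\"utz identity \cite[Thm 2.2.6]{aar} states that, whenever the denominators are nonzero,
\begin{equation}\label{ps}
\sum_{k=0}^r\frac{(-r)_k(a)_k(b)_k}{k!\,(c)_k(1+a+b-c-r)_k}=\frac{(c-a)_r(c-b)_r}{(c)_r(c-a-b)_r}.
\end{equation}

\section{Definitions and first results}\label{first}
\subsection{Common divisors and critical line bundles}
Given a contributing line bundle $L$, we always write
\[
M=L+\eta,\qquad d=\deg L,\qquad r=\dim|L|,\qquad s=\dim|M|.
\]
Replacing $(L,\eta)$ by $(M,-\eta)$ if necessary, we assume $r\le s$. We also put
\[
n=r+s,\qquad\nu=n-1,\qquad\delta=s-r,\qquad m=d-n=\Cliff_\eta(L)+1.
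\]
Clifford's theorem gives $n\le d$. Since $h^1(L)=g-m-s$ is positive, we have
\begin{equation}\label{special}
s\le g-1-m.
\end{equation}

\begin{definition}
An effective divisor $D$, possibly zero, is \emph{common} if $L-D$ and $M-D$ are both effective. A contributing line bundle $L$ is \emph{critical} if $r\ge1$ and every nonzero common divisor satisfies
\begin{equation}\label{crit}
\rk_L(D)+\rk_M(D)>\deg D.
\end{equation}
\end{definition}

Being common is preserved by linear equivalence and by passing to subdivisors. The left side of \eqref{crit} is at most $n$, so a critical line bundle has no common divisor of degree $n$. The next lemma is a variant of \cite[Lem.~3.4]{lm}.

\begin{lemma}\label{reduction}
Fix $\epsilon\in\{0,1\}$. Suppose that $L$ has minimal degree among the contributing line bundles with no common divisor of degree at least $\dim|L|+\dim|L+\eta|-\epsilon$. Then $L$ is critical.
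\end{lemma}
\begin{proof}
If $r=0$, any subdivisor of degree $s=n$ of the member of $|L|$ is common. Hence $r\ge1$. Let $D\ne0$ be common. Then $L-D$ contributes, so by minimality it has a common divisor $D'$ with
\[
\deg D'\ge n-\rk_L(D)-\rk_M(D)-\epsilon.
\]
The divisor $D+D'$ is common for $L$, so its degree is less than $n-\epsilon$. This gives \eqref{crit}.
\end{proof}

The following proof uses the isotropy argument familiar from the theory of self-associated sets of points (cf.\ \cite{ep}).

\begin{lemma}\label{indep}
Let $L$ be critical. Then every common divisor imposes independent conditions on $L+M$. If $2\eta=0$, it also does so on $jL$ and $jL+\eta$ for all $j\ge2$.
\end{lemma}
\begin{proof}
Suppose that a common divisor fails to impose independent conditions on a line bundle $X$, and let $S\neq0$ be a minimal subdivisor which fails. There is a nonzero linear form $\phi$ on $H^0(X|_S)$ vanishing on the image of $H^0(X)$. By minimality, $\phi$ does not factor through $H^0(X|_{S'})$ for any $S'<S$. In other words, $\ker\phi$ contains no nonzero $\O_S$-submodule. For every decomposition $X=X_1+X_2$, the pairing
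\[
H^0(X_1|_S)\times H^0(X_2|_S)\longrightarrow\mathbb C,\qquad(\sigma_1,\sigma_2)\longmapsto\phi(\sigma_1\sigma_2)
\]
is therefore perfect. The images of $H^0(X_1)$ and $H^0(X_2)$ are orthogonal, so
\[
\rk_{X_1}(S)+\rk_{X_2}(S)\le\deg S.
\]
For $X=L+M$ this contradicts \eqref{crit}. If $2\eta=0$ and $X=2L=2M$, we get both $2\rk_L(S)\le\deg S$ and $2\rk_M(S)\le\deg S$, again contradicting \eqref{crit}.

It remains to treat $j>2$. Every point of $C$ is a common divisor, so \eqref{crit} shows that $L$ is base point free. We conclude by adding to $2L$ or to $L+M$ a member of $|(j-2)L|$ disjoint from the given divisor.
\end{proof}

\subsection{A numerical criterion}

\begin{proposition}\label{numerical}
Let $L$ be a contributing line bundle with $r\ge1$. Then $L$ has a common divisor of degree $n$ in each of the following cases:
\begin{enumerate}
\item[(i)] $g\le2m+1$;
\item[(ii)] $m\ge n$ and $2\nu(g-1)\le(d-1)^2$.
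\end{enumerate}
\end{proposition}
\begin{proof}
We show that the intersection number $N=[\Gamma_n(L)]\cdot[\Gamma_n(M)]$ is positive. Note that $r\le s\le m$ in both cases; in case (i) this follows from \eqref{special}.

By Lemma \ref{sub} and Poincar\'e's formula, $N$ is the coefficient of $u^sv^r$ in
\[
(1+u)^{d-g-r}(1+v)^{d-g-s}(1+u+v)^g.
\]
Writing $1+u+v=(1+u)(1+v)-uv$, we find
\[
N=N_g(r,s):=\sum_{k=0}^r(-1)^k\binom gk\binom{m+s-k}{s-k}\binom{m+r-k}{r-k},
\]
where $m$ is regarded as fixed. Identity \eqref{ps} with $(a,b,c)=(-s,-2m-1,-m-s)$ gives, for all $0\le r\le s\le m$,
\[
N_{2m+1}(r,s)=\binom{m+s}{s}\binom{m+r}{r}\frac{(-m)_r(m+1-s)_r}{(-m-s)_r(m+1)_r}=\binom{m+\delta}{s}\binom{m-\delta}{r}.
\]
Put $\gamma=g-2m-1$. Vandermonde's identity for $\binom{\gamma+2m+1}{k}$ yields $N_g(r,s)=\sum_k(-1)^k\binom\gamma kN_{2m+1}(r-k,s-k)$, that is,
\begin{equation}\label{N}
N=\sum_{k=0}^r(-1)^k\binom\gamma k\binom{m+\delta}{s-k}\binom{m-\delta}{r-k}.
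\end{equation}
If $\gamma\le0$, all the terms are nonnegative and the first is positive. This proves (i), and in (ii) we may assume $\gamma\ge1$.

Set $b=m-r+1$ and $b'=m-s+1$, and consider the polynomial
\[
y(i)=\sum_{k=0}^s\lambda_k\,i^{\underline k},\qquad\lambda_k=(-1)^k\binom\gamma k\frac{s^{\underline k}}{(b)_k(b')_k}.
\]
Formula \eqref{N} reads $N=\binom{m+\delta}{s}\binom{m-\delta}{r}y(r)$, so we must show that $y(r)>0$. With $\alpha_i=(i+b)(i+b')$ and $\beta_i=i(i+g-r)$, we have
\begin{equation}\label{rec}
\alpha_i\bigl(y(i+1)-y(i)\bigr)-\beta_i\bigl(y(i)-y(i-1)\bigr)=-\gamma s\,y(i).
\end{equation}
This is the classical recurrence of the dual Hahn polynomials. To check it, note that the operator on the left sends $i^{\underline k}$ to
\[
k(b+k-1)(b'+k-1)\,i^{\underline{k-1}}+k(k-\gamma-s)\,i^{\underline k},
\]
and that $(k+1)(b+k)(b'+k)\lambda_{k+1}=-(\gamma-k)(s-k)\lambda_k$.

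Let $q=(m+\nu)/(2m)$. Since $m>\nu$, we have $0<q<1$. We claim that
\begin{equation}\label{claim}
\alpha_i-\frac{\beta_i}{q}\ge\frac{\gamma s}{1-q}\qquad\text{for }0\le i\le r-1.
\end{equation}
The left side decreases with $i$, because
\[
\beta_{i+1}-\beta_i=2i+1+g-r\ge2i+2m+3-n=\alpha_{i+1}-\alpha_i>0.
\]
It is thus enough to consider $i=r-1$, where $\alpha_{r-1}=m(m-\delta)$ and $\beta_{r-1}=(r-1)(g-1)$. As $d-1=m+\nu$, the hypothesis gives
\[
g-1\le\frac{(m+\nu)^2}{2\nu},\qquad\gamma\le\frac{(m-\nu)^2}{2\nu}.
\]
Hence
\[
\frac{\gamma s}{1-q}+\frac{\beta_{r-1}}{q}\le\frac m\nu\bigl(s(m-\nu)+(r-1)(m+\nu)\bigr)=m(m-\delta-1)<\alpha_{r-1},
\]
which proves \eqref{claim}.

Finally, we show by induction that $y(i+1)\ge q\,y(i)>0$ for $0\le i\le r-1$. At step $i$ we know that $y(i)>0$ and $\beta_iy(i-1)\le\beta_iy(i)/q$; for $i=0$ this holds because $y(0)=1$ and $\beta_0=0$. Then \eqref{rec} and \eqref{claim} give
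\[
\alpha_i\,y(i+1)\ge\Bigl(\alpha_i-\gamma s-\frac{1-q}{q}\beta_i\Bigr)y(i)\ge q\,\alpha_i\,y(i).
\]
Therefore $y(r)\ge q^r>0$.
\end{proof}

\section{A genus bound for critical line bundles}\label{bound}
\subsection{A vector bundle on $|L|\times|M|$}
For a function $f$ of line bundles, we write
\[
\partial f(X):=f(X+L+M)-f(X+L)-f(X+M)+f(X).
\]
By Riemann--Roch, $\partial h^0=\partial h^1$.

\begin{proposition}\label{key}
Let $L$ be a contributing line bundle with $r\ge1$. Let $X$ be a line bundle such that $X+L$ and $X+M$ are special, and such that every common divisor imposes independent conditions on $X+L+M$. Then $\partial h^0(X)\ge n-1$.
\end{proposition}
\begin{proof}
Put $R=K-X-L-M$ and $P=|L|\times|M|\simeq\P^r\times\P^s$. The tautological sections define a Koszul complex on $P$:
\begin{equation}\label{koszul}
0\to H^0(R)\otimes\O(-1,-1)\to
\begin{matrix}H^0(R+M)\otimes\O(-1,0)\\ \oplus\\ H^0(R+L)\otimes\O(0,-1)\end{matrix}
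\to H^0(R+L+M)\otimes\O.
\end{equation}
At a point $([v],[w])$, the maps are $\rho\mapsto(w\rho,-v\rho)$ and $(\sigma,\sigma')\mapsto v\sigma+w\sigma'$. The first is injective. By the base point free pencil trick, the kernel of the second is isomorphic to $H^0(R+D)$, where $D$ is the divisor of common zeros of $v$ and $w$. The divisor $D$ is common, so $h^0(R+D)=h^0(R)$ by hypothesis and Serre duality. Thus \eqref{koszul} is exact on every fibre. The cokernel $\mathcal Q$ of its last map is then a globally generated vector bundle of rank $\partial h^1(X)=\partial h^0(X)$.

Suppose first that $H^0(R)=0$. Denoting the two hyperplane classes by $\xi_1,\xi_2$, we have
\[
c(\mathcal Q)=(1-\xi_1)^{-h^1(X+L)}(1-\xi_2)^{-h^1(X+M)}.
\]
The coefficient of $\xi_1^r\xi_2^s$ is positive, so $\rk\mathcal Q\ge n$.

Suppose now that $H^0(R)\ne0$, and twist \eqref{koszul} by $\omega_P(1,1)$. Since $r,s\ge1$, the line bundles $\omega_P(1,0)$, $\omega_P(0,1)$ and $\omega_P(1,1)$ have no cohomology. Hence
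\[
H^{n-2}\bigl(P,\omega_P\otimes\mathcal Q(1,1)\bigr)\simeq H^0(R)\otimes H^n(P,\omega_P)\ne0.
\]
In particular $\mathcal Q\neq0$. As $\mathcal Q(1,1)$ is ample, Theorem \ref{lp} gives $\rk\mathcal Q\ge n-1$.
\end{proof}

\begin{corollary}\label{rigid}
Let $L$ be critical. Then every common divisor $D$ has $h^0(D)=1$. If $2\eta=0$, then moreover $m\ge n$.
\end{corollary}
\begin{proof}
Proposition \ref{numerical}(i) gives $g\ge2m+2$. A nonspecial line bundle of degree $2d$ therefore has $h^0=2d+1-g\le2n-1$.

By Lemma \ref{indep}, Proposition \ref{key} applies to $X=0$ and gives $h^0(L+M)\ge2n$. So $L+M$ is special, and we can fix $F\in|K-L-M|$. Suppose that a common divisor $D$ has $h^0(D)\ge2$. A general member $S$ of the moving part of $|D|$ is common and disjoint from $F$. It imposes independent conditions on $L+M$, hence on $K$. This means that $h^0(S)=1$, a contradiction.

If $2\eta=0$, Proposition \ref{key} also applies to $X=\eta$ and gives $h^0(2L)\ge2n+1$. Thus $2L$ is special, and Clifford's theorem yields $2n\le d=m+n$.
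\end{proof}

\subsection{Products with a third linear series}
The multiples $jL$ and $jL+\eta$ need not become nonspecial at the same value of $j$. We will control this discrepancy with the following variant of Hopf's lemma.

\begin{lemma}\label{hopf}
Let $L$ be critical, and let $R$ be a line bundle with $a=h^0(R)\ge2$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $h^0(R+L)\ge2r+2a-2$;
\item[(ii)] $h^0(R+M)\ge2s+2a-2$;
\item[(iii)] $h^0(R+L)+h^0(R+M)\ge2n+2a-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbb G$ be the Grassmannian of $2$-dimensional subspaces $\Pi\subset H^0(R)$; it has dimension $2a-4$. Let $\Sigma_L\subset\mathbb G$ be the closed locus where $\Pi\otimes H^0(L)\to H^0(R+L)$ is not injective, and define $\Sigma_M$ in the same way. By the base point free pencil trick, $\Pi\in\Sigma_L$ if and only if $L-S$ is effective, where $S$ is a member of the moving part of the pencil $\Pi$. Corollary \ref{rigid} thus gives $\Sigma_L\cap\Sigma_M=\emptyset$.

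Let $T\subset\mathbb G$ be an irreducible closed subvariety disjoint from $\Sigma_L$. The subspaces $\Pi\otimes H^0(L)$ with $\Pi\in T$ sweep out a closed cone in $H^0(R)\otimes H^0(L)$. This cone has dimension $\dim T+2r+2$, since its general element is a tensor of rank $2$ and so determines $\Pi$. It meets the kernel of the multiplication map only at the origin. Hence
\begin{equation}\label{cone}
h^0(R+L)\ge\dim T+2r+2.
\end{equation}

If $\Sigma_L=\emptyset$, we take $T=\mathbb G$ and obtain (i). Symmetrically, $\Sigma_M=\emptyset$ gives (ii). Otherwise, $\Sigma_M$ is nonempty and different from $\mathbb G$. It is the degeneracy locus of a generically injective map between vector bundles of ranks $2s+2$ and $h^0(R+M)$. Any of its components $T$ therefore has codimension at most $h^0(R+M)-2s-1$, and \eqref{cone} gives (iii).
\end{proof}

\subsection{The bound}

\begin{proposition}\label{genus}
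If $2\eta=0$ and $L$ is critical, then $2\nu(g-1)\le(d-1)^2$.
\end{proposition}
\begin{proof}
For $j\ge0$, put $\mathcal L_j=\{jL,\,jL+\eta\}$. Let $t$ be the least positive integer such that $\mathcal L_t$ contains a nonspecial line bundle. Since $L$ contributes, $t\ge2$. Lemma \ref{indep} and Proposition \ref{key} give
\begin{equation}\label{convex}
\partial h^0(X)\ge\nu\qquad\text{for }X\in\mathcal L_j,\quad0\le j\le t-2.
\end{equation}

We compare $h^0$ with the function that has the same initial values and gives equality in \eqref{convex}. Define
\[
\bigl(\kappa(jL),\kappa(jL+\eta)\bigr)=
\begin{cases}(1,0)&\text{for $j$ even},\\[2pt]
\bigl(\frac{1-\delta}2,\frac{1+\delta}2\bigr)&\text{for $j$ odd},\end{cases}
\]
and
\[
E(X)=h^0(X)-\frac{\nu j^2}{2}-j-\kappa(X)\qquad\text{for }X\in\mathcal L_j.
\]
Then $E$ vanishes on $\mathcal L_0$ and $\mathcal L_1$. Moreover $\partial\kappa=0$, so $\partial E=\partial h^0-\nu$. If $1\le j\le t-1$, $Y\in\mathcal L_j$ and $X\in\mathcal L_{j+1}$, then \eqref{convex} applied to $X-L-M$ says that
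\[
E(X)-E(Y)\ge E(Y+\eta)-E(X-L-M).
\]
By induction on $j$, we obtain
\begin{equation}\label{mono}
E(X)\ge E(Y)\ge0\qquad\text{for }Y\in\mathcal L_j,\quad X\in\mathcal L_{j+1},\quad0\le j\le t-1.
\end{equation}

Set $z=d-1-\nu t$. For $X\in\mathcal L_t$, the Riemann--Roch formula can be written as
\[
g-1=\frac{(d-1)^2-z^2}{2\nu}+h^1(X)-\kappa(X)-E(X).
\]
Assume that $2\nu(g-1)>(d-1)^2$. Then both members $X$ of $\mathcal L_t$ satisfy
\begin{equation}\label{fail}
h^1(X)-\kappa(X)>\frac{z^2}{2\nu}\ge\max\Bigl\{0,\ z-\frac\nu2\Bigr\}.
\end{equation}
A nonspecial member must have $\kappa(X)<0$. Hence $t$ is odd, $\delta\ge2$, and this member is $tL$. The other member is $tM$. Put $R=K-tM$ and $a=h^0(R)$. Applying \eqref{fail} to $tL$ and to $tM$, we find
\begin{equation}\label{z}
z<s-1,\qquad a\ge2,\qquad z<a+r-1.
\end{equation}

For $Y\in\mathcal L_{t-1}$, inequality \eqref{mono} and Riemann--Roch give
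\[
0\le E(tM)-E(Y)=z+a+r-1-h^1(Y)+\kappa(Y).
\]
For $Y=(t-1)M+\eta$ we have $K-Y=R+L$ and $\kappa(Y)=0$. For $Y=(t-1)M$ we have $K-Y=R+M$ and $\kappa(Y)=1$. Thus
\[
h^0(R+L)\le z+a+r-1,\qquad h^0(R+M)\le z+a+r.
\]
Combining this with \eqref{z} and $r\le s$, we obtain
\begin{gather*}
h^0(R+L)<2r+2a-2,\qquad h^0(R+M)<n+a-1\le2s+2a-2,\\
h^0(R+L)+h^0(R+M)<2n+2a-3.
\end{gather*}
This contradicts Lemma \ref{hopf}.
\end{proof}

\section{Classification of Prym curves by their Prym-canonical Clifford index}\label{class}
In this section $\eta$ has order $2$.

\begin{proof}[Proof of Theorem \ref{common}]
Let $L$ be a counterexample of minimal degree. By Lemma \ref{reduction} with $\epsilon=0$, it is critical. Corollary \ref{rigid} gives $m\ge n$, and Proposition \ref{genus} gives $2\nu(g-1)\le(d-1)^2$. By Proposition \ref{numerical}(ii), $L$ has a common divisor of degree $r+s$, a contradiction.
\end{proof}

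\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be any contributing line bundle, and let $D$ be a common divisor of degree $r+s$. Then $L-D$ and $M-D$ are effective of degree $m$, and their difference is $\eta$. Hence $e(\eta)\le m=\Cliff_\eta(L)+1$. It follows that both inequalities in \eqref{upper} are equalities. Thus $\Cliff_\eta(C)=e(\eta)-1$, and this value is attained by a divisor $A$ of degree at most $g-1$ with $h^0(A)=h^0(A+\eta)=1$. The last assertion follows from \eqref{va}.
\end{proof}

\begin{remark}
The degree $r+s$ in Theorem \ref{common} is optimal whenever $L$ computes the index, since a larger common divisor would give $e(\eta)\le\Cliff_\eta(C)$. The assumption that both $L$ and $L+\eta$ are special cannot be dropped either. For $L=K$ one has $r+s=2g-3$, and a common divisor of this degree exists only if $e(\eta)=1$.
\end{remark}

Let $\pi\colon\tilde C\to C$ be the \'etale double cover defined by $\eta$, with involution $\iota$. Following \cite{lm}, let $\Cliff(\tilde C)^\iota$ be the least Clifford index of an $\iota$-invariant line bundle on $\tilde C$ with $h^0\ge2$ and degree at most $2g-2$.

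\begin{corollary}\label{cover}
The index $\Cliff(\tilde C)^\iota$ is always computed by an $\iota$-invariant line bundle with $h^0=2$.
\end{corollary}
\begin{proof}
By \cite[Prop.~3.7]{lm}, one has $\Cliff(\tilde C)^\iota=2\min\{\Cliff_\eta(C),\gon(C)-1\}$. By Theorem \ref{main}, this equals $2k-2$, where $k=\min\{e(\eta),\gon(C)\}\le g-1$. There is a line bundle $A$ of degree $k$ on $C$ with $h^0(\pi^*A)=h^0(A)+h^0(A+\eta)\ge2$. Since $\Cliff(\pi^*A)\ge2k-2$, we must have $h^0(\pi^*A)=2$, and $\pi^*A$ computes the index.
\end{proof}

\section{Arbitrary line bundles of degree zero}\label{higher}
We now allow any nontrivial $\eta\in\Pic^0(C)$. The first half of the proof below is modelled on the secant space argument of \cite{cm}.

\begin{proof}[Proof of Theorem \ref{level}]
The upper bound is \eqref{upper}. For the lower bound, it suffices to show that every contributing $L$ has a common divisor of degree at least $n-1$, since then $e(\eta)\le m+1=\Cliff_\eta(L)+2$.

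Let $L$ be a counterexample of minimal degree. It is critical by Lemma \ref{reduction} with $\epsilon=1$. Let $k\le n-2$ be the largest degree of a common divisor, and consider
\[
Z=\{(D,A,B)\in C_k\times C_{d-k}\times C_{d-k}\ |\ D+A\in|L|,\ D+B\in|M|\}.
\]
The map $(D,A,B)\mapsto(D,D+A,D+B)$ sends $Z$ bijectively onto the zero locus of a section of a vector bundle of rank $2k$ on $C_k\times|L|\times|M|$. As $Z$ is nonempty, $\dim Z\ge n-k\ge2$.

By the maximality of $k$, the divisors $A$ and $B$ are disjoint for all $(D,A,B)\in Z$. This forces $h^0(A)=h^0(B)=1$, since otherwise one of them could be moved through a point of the other. Also $h^0(D)=1$, by Corollary \ref{rigid}. Hence each of $A$ and $B$ determines the triple, and both projections $Z\to C_{d-k}$ are finite. For a point $p\in C$, the conditions $p\in A$ and $p\in B$ are therefore defined by sections of ample line bundles on $Z$. Since $\dim Z\ge2$, these sections have a common zero, which is a contradiction.

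We now fix $\ell\ge3$ and construct the example. Choose maps $f_1,f_2\colon\P^1\to\P^1$ of degree $\ell$ with disjoint branch loci. Their fibre product
\[
C=\{(p_1,p_2)\ |\ f_1(p_1)=f_2(p_2)\}\subset\P^1\times\P^1
\]
is a smooth curve of bidegree $(\ell,\ell)$, and hence is connected of genus $(\ell-1)^2$. Set $L=\O_C(1,0)$, $M=\O_C(0,1)$ and $\eta=M-L$. By construction $\ell L=\ell M$. For $0<j<\ell$, the K\"unneth formula gives
\[
H^0\bigl(\O_{\P^1\times\P^1}(-j,j)\bigr)=H^1\bigl(\O_{\P^1\times\P^1}(-j-\ell,j-\ell)\bigr)=0,
\]
so that $h^0(j\eta)=0$. Thus $\eta$ has order exactly $\ell$.

Since $K=\O_C(\ell-2,\ell-2)$, the line bundle $L$ contributes, and $\Cliff_\eta(C)\le\Cliff_\eta(L)\le\ell-3$. On the other hand, $K+\eta=(\ell-3)(L+M)+2M$ is $(\ell-3)$-very ample, because $L+M$ is very ample and $M$ is base point free. By \eqref{va}, we get $e(\eta)\ge\ell-1$. Together with the lower bound already proved, this gives $\Cliff_\eta(C)=e(\eta)-2=\ell-3$.
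\end{proof}

\end{document}
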